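\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\re}{\operatorname{Re}}
\title{A note on a sharp form of the Lee--Yang circle theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
In an Ising ferromagnet with fields of given positive real part, the ratio of
the partition functions with one spin down and up is shown to be largest in
modulus when the fields are real. This sharpens the circle theorem of Lee and
Yang, and it decides exactly when the theorem survives an antiferromagnetic
bond.
\end{abstract}

The circle theorem of Lee and Yang \cite{LY} places all the zeros of the
partition function of an Ising ferromagnet on the unit circle of the fugacity
plane. It has been extended to quantum spins \cite{As}, to general
one-component and two-component spins \cite{Ne,LS}, and very recently to
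vector spins with any number of components \cite{Liu,Sun}. For Ising spins
there are also a strict form on connected graphs \cite{SS} and zero-free arcs
on graphs of bounded degree \cite{PR}. Ghosh \cite{Gh} deduced the theorem
from the product of the roots, on the assumption that no root lies inside the
circle. That assumption is the substantial part of the theorem. In this note it
is obtained from a stronger and optimal inequality, valid on every graph and at
every temperature. The proof is short and does not presuppose the circle
theorem.

We begin with the polynomial form. Let $V=\{1,\dots,n\}$, let $x_{ij}=x_{ji}$
$(i\ne j)$ be real numbers, and put
\begin{equation}
P(x,z)=\sum_{S\subseteq V}\ \prod_{i\in S}z_i\prod_{i\in S,\ j\notin S}x_{ij}.
\end{equation}
For a site $k$, let $A_k$ be the sum of the terms with $k\notin S$ and $B_k$
the sum of those with $k\in S$. Thus $P=A_k+B_k$, and $A_k$ is the value of $P$
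at $z_k=0$. Define
\begin{equation}
R_k=\frac{B_k}{A_k},\qquad m_k=\frac{1-R_k}{1+R_k}.
\end{equation}
The Lee--Yang theorem says that $P\ne0$ when all $|x_{ij}|\le1$ and all
$|z_i|<1$. If the $z_i$ are equal, $P$ is a palindromic polynomial in one
variable, so its zeros then lie on the circle. Since $R_k$ is proportional to
$z_k$, the theorem amounts to the bound $|R_k|\le|z_k|$, which is the bound for
a spin with no interactions. Our main result is the best bound that takes the
interactions into account.

\medskip\noindent
\textit{Theorem 1: Let $x$ and $y$ be symmetric, with
$|x_{ij}|\le y_{ij}\le1$, and let $|z_i|\le r_i<1$ for all $i$. Then for every
$k$ we have $A_k(x,z)\neq0$ and
\begin{equation}\label{main}
|R_k(x,z)|\le R_k(y,r)\le r_k .
\end{equation}
Moreover
\begin{equation}\label{lower}
|P(x,z)|\ \ge\ P(y,r)\prod_{k=1}^n m_k(y,r)\ >\ 0 .
\end{equation}}

The first inequality in \eqref{main} is the new one. It is an equality at
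$x=y$, $z=r$, so it cannot be improved for any choice of $y$ and $r$.

To state the result for spins $\sigma_i=\pm1$, write
\begin{equation}
Z(h)=\sum_\sigma\exp\Big(\sum_{i<j}J_{ij}\sigma_i\sigma_j+\sum_ih_i\sigma_i\Big)
\end{equation}
and let $\av{\,\cdot\,}_h$ be the corresponding average. Up to a non-zero
factor, $Z$ equals $P$ with $x_{ij}=e^{-2J_{ij}}$ and $z_i=e^{-2h_i}$. Here $S$
is the set of down spins, and $m_k=\av{\sigma_k}_h$.

\medskip\noindent
\textit{Theorem 2: Let all $J_{ij}\ge0$ and let $\theta\in\mathbb R^n$.\\
(a) If all $h_i>0$, then $\av{\sigma_k}_{h+\ii\theta}$ lies in the closed disc
whose diameter is the segment from $\av{\sigma_k}_h$ to $1/\av{\sigma_k}_h$. In
particular
\begin{equation}\label{mag}
\re\av{\sigma_k}_{h+\ii\theta}\ \ge\ \av{\sigma_k}_h .
\end{equation}
(b) If $g\in\mathbb R^n$ and $|g_i|\le h_i$ for all $i$, then
\begin{equation}\label{char}
\frac{|Z(g+\ii\theta)|}{Z(g)}\ \le\ \frac{|Z(h+\ii\theta)|}{Z(h)} .
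\end{equation}}

The circle theorem shows that $|Z(h+\ii\theta)|$ increases with positive $h$
(see \cite{Ne,LS}). By \eqref{char} it increases at least as fast as $Z(h)$
itself. The gain over the classical bound is enough to carry the circle theorem
beyond ferromagnets.

\medskip\noindent
\textit{Theorem 3: (a) Let all $J_{ij}\ge0$, fix a site $u$, and define $K_k$
by $\tanh K_k=\av{\sigma_u\sigma_k}_0$ for $k\neq u$. Replace each $J_{uk}$ by
$J_{uk}-s_kK_k$, where $s_k\ge0$ and $\sum_ks_k\le1$. Then the new partition
function satisfies
\begin{equation}\label{LYP}
Z(h)\ne0\quad\text{whenever }\re h_i>0\text{ for all }i,
\end{equation}
and its zeros in a uniform field lie on the unit circle.\\
(b) Suppose that all couplings of an Ising model, except possibly $J_{uk}$, are
non-negative. Then \eqref{LYP} holds if and only if
$\av{\sigma_u\sigma_k}_0\ge0$ in that model.}

\medskip
The closest earlier inequality that I know is due to Ding, Song and Sun
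\cite{DSS}. They proved that, for ferromagnets,
\begin{equation}\label{dss}
\av{\sigma_k}_{g+h}-\av{\sigma_k}_{g-h}\le2\av{\sigma_k}_h
\end{equation}
for all real $g$ and all $h\ge0$. Inequality \eqref{mag} says that \eqref{dss}
is reversed when $g$ is imaginary. The plan of the induction below, which
interpolates between a zero and an infinite field at one site, is adapted from
their proof. Its initial case is the maximum modulus argument that goes back to
Lee and Yang.

We now prove Theorem 1. We first prove the following claim, in which the
strict inequality is moved from $r$ to $y$:
\begin{quote}
If $|x_{ij}|\le y_{ij}<1$ and $|z_i|\le r_i\le1$, then $A_k(x,z)\ne0$ and
\eqref{main} holds for every $k$.
\end{quote}
For $n=1$ we have $A_1=1$ and $R_1=z_1$. Assume the claim for $n-1$ sites.
Putting $z_v=0$ turns $P$, and also $A_j$ and $B_j$ for $j\ne v$, into the
corresponding polynomials of the system on $V\setminus\{v\}$ with fugacities
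$x_{iv}z_i$. We call this the system without $v$. Its fugacities satisfy
$|x_{iv}z_i|\le y_{iv}r_i<1$. By the claim its ratios have modulus less than
one, and its partition function is therefore not zero. Taking $v=k$ we get
$A_k(x,z)\neq0$ whenever all $|z_i|\le1$.

To obtain \eqref{main}, fix $k$ and use a second induction, on the number
$\ell$ of sites $i\ne k$ with $r_i<1$.

Let $\ell=0$. Replacing $S$ by its complement gives
\begin{equation}\label{flip}
B_k(x,z)=z_1\cdots z_n\,A_k(x,1/z),
\end{equation}
where $1/z=(1/z_1,\dots,1/z_n)$. The function $R_k/z_k$ does not involve $z_k$
and is holomorphic on the closed unit polydisc. By \eqref{flip} it has modulus
one when all $|z_i|=1$, because the coefficients are real. The maximum
principle gives $|R_k(x,z)|\le r_k$. Equation \eqref{flip} also gives
$R_k(y,r)=r_k$. This proves \eqref{main} for $\ell=0$.

Let $\ell\ge1$, and choose $v\ne k$ with $t=r_v<1$. Keeping the other variables
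fixed, write
\begin{equation}
A_k=a+cz_v,\qquad B_k=b+dz_v,\qquad f(w)=\frac{b+dw}{a+cw},\qquad
\gamma=\frac ca .
\end{equation}
Let $\hat f$ and $\hat\gamma$ be the same objects formed with $(y,r)$ in place
of $(x,z)$. We must show that $|f(z_v)|\le\hat f(t)\le r_k$. The induction
hypotheses supply three facts:
\begin{align}
|\gamma|&\le\hat\gamma<1,\label{f1}\\
|f(0)|&\le\hat f(0)\le r_k,\label{f2}\\
|f(w)|&\le\hat f(1)\le r_k\qquad(|w|\le1).\label{f3}
\end{align}
Indeed, $\gamma$ is the ratio at $v$ in the system without $k$, taken at
$z_v=1$. The claim for that system, with $r_v$ replaced by $1$, gives
$|\gamma|\le\hat\gamma\le y_{vk}$, which is \eqref{f1}. Next, $f(0)$ is the
ratio at $k$ in the system without $v$, which gives \eqref{f2}. Finally,
\eqref{f3} is \eqref{main} with $r_v$ replaced by $1$, and this change lowers
$\ell$ by one.

If $t=0$, then \eqref{f2} is all that is needed. Otherwise put
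\begin{equation}
\alpha=\frac{t(1+\hat\gamma)}{1+t\hat\gamma}\in(0,1),\qquad
w=\frac{z_v}{\alpha-(1-\alpha)\gamma z_v}.
\end{equation}
The number $\alpha$ is chosen so that $\alpha-(1-\alpha)\hat\gamma t=t$. By
\eqref{f1} the denominator of $w$ has modulus at least $t$, and hence
$|w|\le1$. Substitution gives
\[
\frac{\alpha w}{1+\gamma w}=\frac{z_v}{1+\gamma z_v}.
\]
Since $f(w)-f(0)$ is a constant multiple of $w/(1+\gamma w)$, it follows that
\begin{equation}\label{mix}
f(z_v)=(1-\alpha)f(0)+\alpha f(w).
\end{equation}
The same computation with $\hat\gamma$ and $t$ in place of $\gamma$ and $z_v$
has $w=1$, and so
\begin{equation}\label{mixhat}
\hat f(t)=(1-\alpha)\hat f(0)+\alpha\hat f(1).
\end{equation}
The complex ratio and the real ratio are thus convex combinations with the same
weights. Comparing \eqref{mix} and \eqref{mixhat} term by term by means of
\eqref{f2} and \eqref{f3}, we get $|f(z_v)|\le\hat f(t)\le r_k$. This finishes
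both inductions and proves the claim.

Now apply the claim to $(1-\varepsilon)x$ and $(1-\varepsilon)y$, and let
$\varepsilon\downarrow0$. For $|x_{ij}|\le y_{ij}\le1$ and $|z_i|\le r_i\le1$
we obtain
\begin{equation}\label{closed}
|B_k(x,z)|\le R_k(y,r)\,|A_k(x,z)|,\qquad R_k(y,r)\le r_k .
\end{equation}
The limit is legitimate because $A_k(y,r)\ge1$. If all $r_i<1$, then
\eqref{closed} gives $|P|\ge(1-r_k)|A_k|$. Setting the variables to zero one at
a time, we find $|P|\ge\prod_k(1-r_k)>0$. In particular $A_k\ne0$, since it is
a value of $P$, and \eqref{main} follows.

For \eqref{lower}, let $z^{(k)}$ and $r^{(k)}$ be $z$ and $r$ with the first
$k-1$ entries replaced by zero, and let $\rho_k=R_k(y,r^{(k)})$. Then
\[
P(x,z)=\prod_k\big(1+R_k(x,z^{(k)})\big),\qquad P(y,r)=\prod_k(1+\rho_k).
\]
Two applications of \eqref{main} give $|R_k(x,z^{(k)})|\le\rho_k\le R_k(y,r)$.
Therefore
\[
\frac{|P(x,z)|}{P(y,r)}\ge\prod_k\frac{1-\rho_k}{1+\rho_k}\ge\prod_km_k(y,r)>0 .
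\]
This completes the proof of Theorem 1.

Theorem 2(a) is \eqref{main} with $y=x$ and $r_i=|z_i|$, because the map
$R\mapsto(1-R)/(1+R)$ sends the disc $|R|\le\rho<1$ onto the disc whose
diameter runs from $(1-\rho)/(1+\rho)$ to its reciprocal. For Theorem 2(b),
adjoin a spin $\sigma_0$ in zero field and couple it to each $\sigma_i$ with
strength $(h_i-g_i)/2\ge0$. Give the site $i$ the field
$(h_i+g_i)/2+\ii\theta_i$, whose real part is non-negative. The partition
functions with $\sigma_0=+1$ and $\sigma_0=-1$ are $Z(h+\ii\theta)$ and
$Z(g+\ii\theta)$. Inequality \eqref{closed} at the new site, with $y=x$ and
$r_i=|z_i|$, therefore reads
\[
|Z(g+\ii\theta)|\le\frac{Z(g)}{Z(h)}\,|Z(h+\ii\theta)|,
\]
which is \eqref{char}.

We turn to Theorem 3(a). Let $x$ describe the original ferromagnet and $x'$ the
modified model. Take $r_u=0$ and $r_i=1$ for $i\neq u$. Then $R_k(x,r)$ is the
odds of $\sigma_k=-1$ given $\sigma_u=+1$ in zero field, which by spin-flip
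symmetry is $e^{-2K_k}$. In particular $K_k\ge0$, by \eqref{closed}. Write
$A_u(x,z)=E+Fz_k$ with $E$ and $F$ independent of $z_k$. If $|z_i|<1$ for all
$i\ne u,k$, then $E\ne0$ by Theorem 1. Moreover \eqref{closed}, taken at
$z_u=0$ and $z_k=1$, gives $|F|\le e^{-2K_k}|E|$. Hence $A_u(x,\cdot)$ has no
zero in the polydisc
\begin{equation}\label{poly}
|z_k|<e^{2K_k},\qquad |z_i|<1\quad(i\ne u,k).
\end{equation}

The Taylor series of $1/A_u(x,\cdot)$ at the origin thus converges absolutely
in each polydisc \eqref{poly}, and in the unit polydisc. By H\"older's
inequality, with weights $s_k$ and $1-\sum_ks_k$, it converges absolutely in
the polydisc of radii $e^{2s_kK_k}$, $k\ne u$. Its product with $A_u(x,\cdot)$
is still $1$ there. Since $x'_{uk}=e^{2s_kK_k}x_{uk}$, we conclude that
\[
Q(z):=A_u(x',z)=A_u\big(x,(e^{2s_kK_k}z_k)_{k\ne u}\big)
\]
has no zero in the open unit polydisc.

For $0<\rho<1$, the polynomial $Q(\rho/z)\prod_{i\ne u}z_i$ has the same
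modulus as $Q(\rho z)$ when all $|z_i|=1$. By the maximum principle its modulus
is at most $|Q(\rho z)|$ throughout the unit polydisc. Let $\rho\uparrow1$ and
use \eqref{flip}, which holds for $x'$ as well. We get
$|B_u(x',z)|\le|z_u|\,|A_u(x',z)|$. So $P(x',z)\ne0$ when all $|z_i|<1$, which
is \eqref{LYP}. In a uniform field the polynomial is palindromic, so its zeros
lie on the unit circle.

For Theorem 3(b), let $\tanh K\ge0$ be the correlation of $\sigma_u$ and
$\sigma_k$ in the ferromagnet obtained by setting $J_{uk}=0$. In the given
model the joint law of these two spins in zero field is proportional to
$\exp\big((K+J_{uk})\sigma_u\sigma_k\big)$. Thus
$\av{\sigma_u\sigma_k}_0\ge0$ exactly when $J_{uk}\ge-K$. In that case
\eqref{LYP} follows from Theorem 1 if $J_{uk}\ge0$, and from part (a)
otherwise. Suppose instead that $J_{uk}<-K$. With $z_u=z_k=\zeta$ and all other
$z_i=1$, the polynomial $P$ is a positive multiple of
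\begin{equation}
1+2X\zeta+\zeta^2,\qquad X=e^{-2(K+J_{uk})}>1 .
\end{equation}
This changes sign in the interval $-1<\zeta<0$. The sign change persists when
the other $z_i$ are made slightly smaller than $1$, so \eqref{LYP} fails. This
completes the proof of Theorem 3.

As an example, take a ring of $n\ge3$ spins with $n-1$ couplings $J>0$ and one
coupling $-L<0$. This frustrated ring satisfies \eqref{LYP} exactly when
$\tanh L\le(\tanh J)^{n-1}$. The criterion depends on the temperature, in
agreement with Ruelle's theorem \cite{Ru} that only ferromagnetic pair
interactions have the Lee--Yang property at all temperatures. The necessity in
Theorem 3(b) concerns site-dependent fields; it is not claimed for a uniform
field alone.

Theorem 1 also says something about where the zeros lie on the circle. Let
$0\le x_{ij}\le1$ and put all $z_i=z$. By \eqref{main} and \eqref{flip},
$R_k$ is then a rational function of $z$, bounded in the unit disc and of
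modulus one on the circle. It is therefore a finite Blaschke product. Direct
differentiation gives
\[
R_k(1)=1,\qquad R_k'(1)=\chi_k:=\sum_j\av{\sigma_k\sigma_j}_0 .
\]
By the Cauchy--Riemann equations and \eqref{main},
\begin{equation}
\frac{d}{d\varphi}\arg R_k(e^{\ii\varphi})
=\lim_{r\uparrow1}\frac{1-|R_k(re^{\ii\varphi})|}{1-r}
\ \ge\ \lim_{r\uparrow1}\frac{1-R_k(r)}{1-r}=\chi_k .
\end{equation}
Now $P=A_k(1+R_k)$ vanishes wherever $R_k=-1$. Hence \textit{every closed arc
of length $2\pi/\max_k\chi_k$ contains a zero of $P$}. This is sharp both at
zero temperature, where $P=1+z^n$ and $\chi_k=n$, and at infinite temperature,
where $P=(1+z)^n$ and $\chi_k=1$.

Inequality \eqref{char} links the circle theorem to two classical correlation
inequalities. Its two sides are the moduli of the characteristic functions
$\av{e^{\ii\theta\cdot\sigma}}$ in the fields $g$ and $h$. Taking
$\theta_i=\pi/2$ on a set $S$ and $\theta_i=0$ elsewhere, we recover the
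Griffiths--Ginibre comparison \cite{Gi}
\[
\Big|\Big\langle\prod_{i\in S}\sigma_i\Big\rangle_g\Big|
\le\Big|\Big\langle\prod_{i\in S}\sigma_i\Big\rangle_h\Big| .
\]
Expanding instead to second order in $\theta$, we see that the variance of
$\theta\cdot\sigma$ in the field $h$ is at most its variance in the field $g$.
For uniform $\theta$, $g$ and $h$ this gives the concavity of the magnetization
proved by Griffiths, Hurst and Sherman \cite{GHS}.

Inequality \eqref{char} passes unchanged to spins that are sums of
ferromagnetically coupled Ising spins with non-negative weights, and to limits
of such systems along which the normalized partition functions converge. It
therefore holds for higher spins \cite{Gr} and for lattice $\phi^4$ models
\cite{SG}. I do not know whether it holds for the vector spins of
\cite{Liu,Sun}.

In summary, the ratio $R_k$ of a ferromagnet in a complex field is dominated by
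its value in the real part of that field. This inequality contains the circle
theorem, bounds the gaps between the zeros, and gives the exact strength of an
antiferromagnetic bond that the theorem can tolerate.

\end{document}
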